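# Truthful Dynamic Allocation of Public Goods with a Constant Core Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal with a limited budget repeatedly decides which excludable public goods to provide and who may use them, and cannot charge money. Costs are submodular, and values are drawn in each round from an unknown, arbitrarily correlated distribution. Onyeze, Lin, Banerjee and Tardos gave a mechanism with an approximate Nash equilibrium that is within a factor $\mathcal H_n\approx\ln n$ of the core. They also showed that their approach must lose a logarithmic factor. Their equilibrium strategies depend on the joint distribution.

We give an efficient, distribution-agnostic online mechanism that is within a factor $e$ of the core, and in which agents simply report their values. Truthful reporting is optimal up to $o(1)$ on every sequence of values and opposing reports, even for an agent who knows the future. The core guarantee holds for every coalition of truthful agents, however the others behave. We prove that neither the constant loss nor the $o(1)$ term can be removed. The mechanism also gives constant guarantees for subadditive costs, and for the previously open setting in which only one good can be provided per round.

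## 1 Introduction

Suppose several laboratories share a satellite. Each day the operator decides which images to take and who may see them, subject to a budget for the whole year. One image can serve many laboratories, only a laboratory knows what an image is worth to it, and no money may change hands. The operator would like an outcome in the *core*: no group should be able to do better for all its members using only their shares of the budget. The obstacle is free riding. A laboratory gains by hiding its interest in images that others will fund anyway.

Onyeze, Lin, Banerjee and Tardos [OLBT25] formalized this problem for $n$ agents and $T$ rounds. They run a truthful monetary cost-sharing mechanism in each round, using artificial currency. The resulting game has an approximate Nash equilibrium in which no coalition can improve by a factor of more than $\mathcal H_n=\sum_{j\le n}1/j$. Monetary cost sharing has an unavoidable logarithmic loss [DMRS18], and they show that, under mild conditions, their reduction inherits it.

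This leaves two basic questions. First, is the logarithmic loss a property of the problem, or only of the reduction? Second, must the agents know so much? At that equilibrium each agent scales her values by a factor that solves a fixed-point problem in everyone's joint distribution, and the guarantee is proved when all agents play this fixed point.

We answer both questions. The loss is a constant, and it can be attained while agents report truthfully and know nothing about the distribution.

### 1.1 Overview of Results and Techniques

Our main result (Theorem 3.1) can be summarized as follows.

> *There is an efficient, distribution-agnostic online mechanism without money in which no agent gains more than $o(1)$ by misreporting, on any input sequence. On i.i.d. inputs, with high probability, no coalition of truthful agents can improve by a factor of more than $e$, up to an additive $o(1)$, whatever the other agents do.*

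The factor $e$ is below $\mathcal H_n$ for all $n\ge9$.

*Pacing and Rationing.* In cost sharing, the same payments must both cover the cost and provide incentives. We separate these two jobs. To meet the budget, the principal scales the reports with multipliers that she adjusts over time. To provide incentives, she admits each agent to the chosen goods with a probability that decays exponentially in the harm the agent has recently done to the others. This probability never falls below $1/e$.

*Approximating the Core.* The multipliers track the optimum of a potential, namely logarithmic Nash welfare minus cost. With submodular costs, the marginal contributions of a coalition's members to a round add up to at least what the coalition can produce alone. This holds whatever the others report, which is why the guarantee is robust.

*Incentives over Time.* Admission probabilities must be set before the harm is known. An agent could therefore behave modestly to earn a high probability, and then exploit it. We show that a moving average of past harm defeats every such strategy, provided the potential looks alike on two neighboring time scales. This condition holds on i.i.d. inputs. On arbitrary inputs it holds at a randomly chosen scale.

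*Lower Bounds.* If equilibrium strategies do not depend on the distribution, no mechanism achieves a factor below $13/12$ for all $n$ (Theorem 6.1). On arbitrary sequences our gain from misreporting is $\tilde O(1/\sqrt{\log T})$, and we show that $\Omega(1/\log^2T)$ is necessary for any constant factor (Theorem 6.2). If incentives are needed only on i.i.d. inputs, our errors decay polynomially in $T$.

*General Costs and Constraints.* For monotone valuations and subadditive costs, the same mechanism achieves $2e$. [OLBT25] ask about the setting in which at most one good can be provided per round. There, even an omniscient principal loses a factor $n$ against their benchmark. Our mechanism achieves $2e$ against the core of [FMS18], under arbitrary downward-closed constraints in each round.

**Organization.** Section 2 gives the model, and Section 3 gives the mechanism and the main theorem. Section 4 relates the potential to the core, and Section 5 proves the main theorem. Section 6 contains the lower bounds and Section 7 the general setting.

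**Related Work.** The closest work is [OLBT25], whose model and benchmark we use. To our knowledge, theirs is the best previous guarantee in this model.

The idea of withholding resources as a VCG payment in logarithmic utilities is due to Cole, Gkatzelis and Goel [CGG13]. Their Partial Allocation mechanism is offline, and gives each agent a $1/e$ fraction of her proportionally fair utility for private goods. For divisible public goods, the Nash welfare optimum is a 2-approximate core outcome [MSWW22], so a constant factor is to be expected offline. Our contributions are the online mechanism, its incentive and robustness guarantees, and the single factor $e$ for submodular costs.

The core as a benchmark for public budgets comes from [FGM16, FMS18]. The first of these papers also gives an approximately truthful mechanism for large populations. Recent work computes core outcomes without incentive constraints [KP25, PV26]. Exclusion is used to obtain truthfulness for approval preferences in [BLS22].

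For repeated allocation without money, near-efficiency is possible when the distributions are known [JS07, GBI21a]. Without that knowledge, positive results use identical distributions [YAZ22] or audits [DBJ25], or give individual robustness guarantees for private goods [GBI21b]. Exactly strategyproof online mechanisms are very restricted [AW19].

Our pacing rule is online gradient descent [Zin03] on a dual of Eisenberg–Gale type, in the spirit of [BG19, GPK21]. The property of moving averages that we use is a form of weak calibration [KF08, MSA07]. The random time scale comes from selective prediction [Dru13, QV19].

## 2 Preliminaries

Write $N=[n]$, $S-i=S\setminus\{i\}$ and $x^+=\max(x,0)$. The symbol $\operatorname{avg}$ denotes a uniform average. If $x_t$ is indexed by rounds and $J$ is an interval of rounds, then $x_J=\operatorname{avg}_{t\in J}x_t$. Coalitions are nonempty.

### 2.1 Dynamic Allocation of Excludable Public Goods

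In each of $T$ rounds there are $m$ goods. An allocation is a set $A\subseteq N\times[m]$, where $(i,k)\in A$ gives agent $i$ access to good $k$.

At the start of round $t$, a cost function $c_t:2^{N\times[m]}\to[0,1]$ is publicly revealed. It is monotone and submodular, with $c_t(\emptyset)=0$. Each agent $i$ privately learns a nonnegative additive valuation $v_{it}$, and $v_{it}(A)$ denotes her value for the goods that $A$ gives her. We normalize so that $v_{it}\le1$. (If each good may have value 1, as in [OLBT25], our additive errors are multiplied by $m$.) The principal then irrevocably chooses an allocation.

Agent $i$ has a share $\alpha_i>0$. Put
$$\alpha_S=\sum_{i\in S}\alpha_i,\qquad \alpha=\alpha_N,\qquad \rho=\alpha/\min_i\alpha_i,$$
so that $\rho=n$ for equal shares. A sequence of allocations is *feasible* if its total cost is at most $\alpha T$. The utility $U_i$ of agent $i$ is her total value divided by $T$.

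The input is *i.i.d.* if the tuples $(v_{1t},\dots,v_{nt},c_t)$ are independent draws from one distribution $\mathcal D$. We assume nothing else about $\mathcal D$. In particular, it may have atoms.

### 2.2 Truthfulness and Core Allocations

**Definition 2.1 (Approximate Core [OLBT25]).** A coalition $S$ is *$(\gamma,\delta)$-blocking* if some sequence of allocations, chosen in hindsight, has total cost at most $\alpha_ST$ and gives every $i\in S$ a utility $w_i>(1+\gamma)U_i+\delta$. An outcome with no such coalition is in the *$(\gamma,\delta)$-approximate core*. We call $1+\gamma$ the *factor*.

A mechanism knows $T$ and the shares, but not $\mathcal D$. In each round it asks each agent to report a valuation $\tilde v_{it}$, and it must be feasible on every run. A *strategy* may depend on the entire input sequence, on all past reports, and on all random choices the mechanism has already made. Only the mechanism's future random choices are hidden.

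**Definition 2.2 (Truthfulness).** A mechanism is *$\varepsilon$-truthful* if the following holds for every agent $i$. Fix in advance any sequence of costs, valuations of $i$, and reports of the others. Then no strategy gives $i$ expected utility more than $\varepsilon$ above that of truthful reporting.

This implies that truthful reporting is an $\varepsilon$-Nash equilibrium under every distribution over input sequences. The definition does not cover opponents who react to the behavior of $i$. Our core guarantee does cover them.

### 2.3 Nash Welfare and One-Shot Partial Allocation

For intuition, suppose all reports were available in advance. Choose a lottery maximizing $\sum_j\alpha_j\ln u_j-C$, where $u_j$ is the expected utility of $j$ and $C$ is the expected cost per round. Let $\alpha_iy_i$ be the amount by which the presence of $i$ lowers the rest of this objective, and admit $i$ with probability $e^{-y_i}$. Then $\alpha_i\ln(e^{-y_i}u_i)$ equals the objective minus a term that $i$ cannot affect, so truthful reporting is optimal. This is the argument of [CGG13], with a cost term added.

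We work with a smoothed dual of this objective. Fix an integer $K\ge3$, and put $\eta=1/K$ and $I=[\eta,1+\eta]$. For $u\in[0,1]$ and $b\in I$, let
$$L(u,b)=\frac{u+\eta}{b}+\ln b-1.$$
This is affine in $u$. Moreover $L(u,b)\ge\ln(u+\eta)$, with equality at $b=u+\eta$.

**Definition 2.3 (Potential).** Given a sequence of valuations and costs, a set $S\subseteq N$, multipliers $\beta\in I^N$ and an interval $J$, let
$$h_t(S,\beta)=\max_{A\subseteq S\times[m]}\Big\{\sum_{j\in S}\frac{\alpha_j}{\beta_j}v_{jt}(A)-c_t(A)\Big\},$$
$$G_J(S,\beta)=h_J(S,\beta)+\sum_{j\in S}\alpha_jL(0,\beta_j),\qquad W_J(S)=\min_{\beta\in I^N}G_J(S,\beta).$$

These quantities do not depend on the valuations of agents outside $S$.

## 3 The Pace-and-Ration Mechanism

### 3.1 The Mechanism

The mechanism has parameters $K$, $\ell$ and $T_0$. It divides the first $T_0$ rounds into intervals at three scales, and allocates nothing afterwards.

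- A *batch* $B$ consists of $\ell$ rounds.
- A *phase* $P$ consists of $K^4$ batches.
- An *era* $Q$ consists of $K^2$ phases.

For an interval $J$ made of batches, write $\overline W_J(S)=\operatorname{avg}_{B\subseteq J}W_B(S)$. The mechanism computes potentials from the reports.

**Algorithm 1 (Pace and Ration).** Set every $z_i=0$ at the start of each era, and every $\beta_i=1+\eta$ at the start of each phase.

1. *In each round $t$,* choose a tentative allocation
$$A_t\in\arg\max_A\Big\{\sum_j\frac{\alpha_j}{\beta_j}\tilde v_{jt}(A)-c_t(A)\Big\}.$$
Give each agent $i$ her goods in $A_t$ with probability $e^{-z_i}$, and nothing otherwise. Record $u_{it}=\tilde v_{it}(A_t)$ and $C_t=c_t(A_t)$.

2. *After each batch $B$,* update every multiplier:
$$\beta_i\leftarrow\beta_i\exp\Big(\eta^2\Big(\frac{u_{iB}+\eta}{\beta_i}-1\Big)\Big).$$

3. *After each phase $P$,* compute for every $i$
$$R_{iP}=\sum_{j\ne i}\alpha_j\ln(u_{jP}+\eta)-C_P,\qquad y_{iP}=\frac{\big(\overline W_P(N-i)-R_{iP}-2\eta\alpha\big)^+}{\alpha_i},$$
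and update $z_i\leftarrow(1-\eta)z_i+\eta\,y_{iP}$.

The *charge* $y_{iP}$ compares the potential of the others without $i$ to what they obtained with her. We write $\beta_{iB}$ and $z_{iP}$ for the values in force during batch $B$ and phase $P$.

We use two choices of parameters.

- *Random scale.* With $M=\lceil K^2\ln^2(K+1)\rceil$, let $K$ be the largest integer such that $K^{12M+1}\le T$. Let $T_0$ be the largest multiple of $K^{12M}$ that is at most $T$. Draw $s$ uniformly from $\{M,\dots,2M-1\}$ and set $\ell=K^{6s}$.
- *Fixed scale.* Let $K$ be the largest integer such that $6nK^{10}\ln T\le T$. Set $\ell=\lfloor T/K^6\rfloor$ and $T_0=\ell K^6$.

With the random scale, maximality of $K$ gives $K^2\ln^3K=\Theta(\ln T)$ and $\ell\ge K^{6M}=T^{1/2-o(1)}$. Hence, if $T\ge n^3$ and $T$ exceeds an absolute constant, both choices satisfy
$$K\ge3,\qquad \ell\ge3nK^4\ln T,\qquad T_0\ge(1-\eta)T.\tag{1}$$

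### 3.2 Truthful Reporting and Approximate Core Outcomes

**Theorem 3.1.** *Let $T\ge n^3$ exceed a suitable absolute constant. With either choice of parameters, Algorithm 1 is feasible on every run, and the following hold.*

1. *On i.i.d. inputs and under any strategies, with probability at least $1-2/T$, no coalition of agents who always report truthfully is $(e-1,O(\eta))$-blocking.*
2. *With the random scale, the mechanism is $25\rho\eta$-truthful, and $\eta=O\big((\log\log T)^{3/2}/\sqrt{\log T}\big)$.*
3. *With the fixed scale, truthful reporting is an $86\rho\eta$-Nash equilibrium for every $\mathcal D$, and $\eta=O\big((n\log T/T)^{1/10}\big)$.*

*All hidden constants are absolute.*

In particular, truthful play gives an outcome in the $(e-1,o(1))$-approximate core with high probability. Appendix B gives a polynomial-time implementation, which changes only the constants 25 and 86.

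The proof has four steps.

1. A coalition cannot block if its logarithmic Nash welfare reaches its potential (Lemma 4.2).
2. Pacing keeps the cost within budget, and keeps each charge below a VCG payment (Lemmas 5.1 and 5.2).
3. By submodularity, every truthful coalition nearly reaches its average batch potential on every run (Theorem 5.4).
4. The gain from misreporting is controlled by the difference between batch and era potentials (Theorem 5.5). This difference is small on i.i.d. inputs (Lemma 4.3) and at a random scale (Lemma 5.6).

## 4 The Nash Welfare Relaxation of the Core

**Lemma 4.1.** *For every interval $J$ and set $S$, the following hold.*

(a) *If allocations on $J$ have average values $w_j$ and average cost $C$, then $\sum_{j\in S}\alpha_jL(w_j,\beta_j)-C\le G_J(S,\beta)$ for every $\beta$. Hence $\sum_{j\in S}\alpha_j\ln(w_j+\eta)-C\le W_J(S)$.*

(b) *If $J$ is divided into intervals $J'$ of equal length, then $\operatorname{avg}_{J'}W_{J'}(S)\le W_J(S)$.*

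(c) *For $i\in S$, we have $W_J(S)\le W_J(S-i)+\alpha_i\ln(1+\eta)$. Moreover, $\alpha_S\ln\eta\le W_J(S)\le\alpha_S\ln(1+\eta)$.*

*Proof.* For (a), restrict each allocation to $S\times[m]$. This preserves the values of $S$ and does not raise the cost. Now apply the definition of $h_t$, and then $L(w,b)\ge\ln(w+\eta)$.

Part (b) holds because $G_J$ is the average of the $G_{J'}$, and an average of minima is at most the minimum of the average.

For (c), removing $i$ from an allocation shows that $h_t(S,\beta)\le h_t(S-i,\beta)+\alpha_i/\beta_i$. Thus $G_J(S,\beta)\le G_J(S-i,\beta)+\alpha_iL(1,\beta_i)$. Take $\beta_i=1+\eta$ and minimize over the other coordinates. The upper bound on $W_J(S)$ follows by induction. The lower bound is (a) applied to empty allocations. ∎

**Lemma 4.2.** *Suppose positive numbers $x_i$ satisfy $\sum_{i\in S}\alpha_i\ln x_i\ge W_{[T]}(S)$. Then every sequence of allocations with total cost at most $\alpha_ST$ gives some $i\in S$ a utility $w_i\le e\,x_i$.*

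*Proof.* By Lemma 4.1(a),
$$\sum_{i\in S}\alpha_i\ln(w_i+\eta)\le W_{[T]}(S)+\alpha_S\le\sum_{i\in S}\alpha_i\ln(e\,x_i).$$
So $w_i+\eta\le e\,x_i$ for some $i\in S$. ∎

Our upper bounds use independence across rounds only through the next lemma, which is proved in Appendix A.

**Lemma 4.3.** *On i.i.d. inputs, under (1), the following holds for the true valuations with probability at least $1-1/T$. For all $S$, all $\beta$, and all intervals $J,J'\subseteq[T]$ of length at least $\ell$,*
$$|h_J(S,\beta)-h_{J'}(S,\beta)|\le6\eta\alpha_S,\qquad\text{and hence}\qquad|W_J(S)-W_{J'}(S)|\le6\eta\alpha_S.$$

## 5 Outcomes and Incentives under Truthful Reporting

### 5.1 Pacing and Rationing

The three lemmas in this subsection hold for every sequence of reports. The first and third are calculations with the update rules, and are proved in Appendix A.

**Lemma 5.1 (Pacing).** *The multipliers stay in $I$. For every agent $i$ and phase $P$,*
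$$1-\eta\le\operatorname{avg}_{B\subseteq P}\frac{u_{iB}+\eta}{\beta_{iB}}\le1,\tag{2}$$
$$\operatorname{avg}_{B\subseteq P}L(u_{iB},\beta_{iB})\le\ln(u_{iP}+\eta)+2\eta.\tag{3}$$

Feasibility follows at once. Comparing $A_t$ with the empty allocation gives $C_t\le\sum_j\alpha_ju_{jt}/\beta_j$. By (2), $C_P\le\alpha$ in every phase. Excluding agents from $A_t$ cannot raise its cost.

For the analysis, define the VCG payment of agent $i$ in round $t$ at the current multipliers:
$$p_{it}=\frac{\alpha_iu_{it}}{\beta_i}-\big(h_t(N,\beta)-h_t(N-i,\beta)\big).\tag{4}$$
We have $p_{it}\le\alpha_iu_{it}/\beta_i$ because $h_t(N,\beta)\ge h_t(N-i,\beta)$. Removing $i$ from $A_t$ shows that $p_{it}\ge0$.

**Lemma 5.2 (Charges).** *In every phase, $0\le\alpha_iy_{iP}\le p_{iP}\le\alpha_i$. Hence $z_i$ stays in $[0,1]$.*

*Proof.* By (4) and the choice of $A_t$, every batch satisfies
$$W_B(N-i)\le G_B(N-i,\beta_B)=\sum_{j\ne i}\alpha_jL(u_{jB},\beta_{jB})-C_B+p_{iB}.$$
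Averaging over $P$ and using (3) gives $\overline W_P(N-i)\le R_{iP}+2\eta\alpha+p_{iP}$. Since $p_{iP}\ge0$, this yields $\alpha_iy_{iP}\le p_{iP}$. Finally, $p_{iP}\le\alpha_i$ by (2). ∎

**Lemma 5.3 (Rationing).** *In every era $Q$,*
$$\operatorname{avg}_{P\subseteq Q}z_{iP}\le\operatorname{avg}_{P\subseteq Q}y_{iP},\qquad \operatorname{avg}_{P\subseteq Q}e^{-z_{iP}}(y_{iP}-z_{iP})\le2\eta.$$

Let $\hat u_{it}=e^{-z_i}v_{it}(A_t)$, using the true valuation, and let $\hat u_i$ be its average over $[T_0]$. Admissions are drawn after the reports are made, so $\mathbb E[U_i]=(T_0/T)\,\mathbb E[\hat u_i]$ under any strategies.

If $i$ is truthful, then $\hat u_{iQ}+\eta\ge\operatorname{avg}_{P\subseteq Q}e^{-z_{iP}}(u_{iP}+\eta)$. Concavity of the logarithm and Lemma 5.3 give
$$\ln(\hat u_{iQ}+\eta)\ge\operatorname{avg}_{P\subseteq Q}\big[\ln(u_{iP}+\eta)-y_{iP}\big].\tag{5}$$

### 5.2 Core Approximation for Truthful Coalitions

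**Theorem 5.4.** *On every run in which all members of $S$ report truthfully,*
$$\sum_{i\in S}\alpha_i\ln(\hat u_i+\eta)\ge\overline W_{[T_0]}(S)-2\eta\alpha_S.$$

*Proof.* Fix a round, and write $h(X)=h_t(X,\beta)$. As is standard in cost sharing [MS01], $h$ is supermodular. Indeed, the objective $F$ in Step 1 is supermodular in $A$. If $A$ and $A'$ attain $h(X)$ and $h(X')$, then
$$h(X)+h(X')\le F(A\cup A')+F(A\cap A')\le h(X\cup X')+h(X\cap X').$$
It follows that $h(N)-h(N-i)\ge h(X)-h(X-i)$ whenever $i\in X$. Adding the members of $S$ one at a time and using (4), we get
$$\sum_{i\in S}\Big(\frac{\alpha_iu_{it}}{\beta_i}-p_{it}\Big)\ge h_t(S,\beta).$$

Every batch therefore satisfies
$$\sum_{i\in S}\big(\alpha_iL(u_{iB},\beta_{iB})-p_{iB}\big)\ge G_B(S,\beta_B)\ge W_B(S).$$
Average over a phase, and apply (3) and Lemma 5.2:
$$\sum_{i\in S}\alpha_i\big[\ln(u_{iP}+\eta)-y_{iP}\big]\ge\overline W_P(S)-2\eta\alpha_S.$$
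Now apply (5) in each era, and concavity of the logarithm across eras. ∎

*Proof of Theorem 3.1, part 1.* Condition on $\ell$. The realized value of $i$ in round $t$ differs from $\hat u_{it}$ by a martingale difference in $[-1,1]$. By Azuma's inequality and (1), except with probability $ne^{-\eta^2T/2}\le1/T$, all agents have
$$U_i\ge(T_0/T)\,\hat u_i-\eta\ge\hat u_i-2\eta.\tag{6}$$
Assume this event and the event of Lemma 4.3, and let $S$ be a truthful coalition. Its reported and true potentials agree, so Theorem 5.4 gives
$$\sum_{i\in S}\alpha_i\ln(U_i+3\eta)\ge W_{[T]}(S)-8\eta\alpha_S.$$
Apply Lemma 4.2 with $x_i=e^{8\eta}(U_i+3\eta)=U_i+O(\eta)$. ∎

### 5.3 Truthfulness

Fix an agent $i$, her true valuations, the costs, and the reports of the others. Throughout this subsection, $G$ and $W$ refer to this fixed sequence, whatever $i$ reports. The potentials $W_B(N-i)$ used in her charges agree with those of the fixed sequence.

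Define the *drift* of an era by
$$\Delta_Q=\frac1\alpha\sum_{S\in\{N,\,N-i\}}\operatorname{avg}_{B\subseteq Q}|W_B(S)-W_Q(S)|,$$
and let $\Delta$ be its average over eras. The drift does not depend on the strategy of $i$.

**Theorem 5.5.** *Conditional on $\ell$, no strategy gives $i$ expected utility more than $\rho(6\Delta+13\eta)$ above that of truthful reporting.*

*Proof.* Fix an era $Q$, and put
$$D=\frac{W_Q(N)-W_Q(N-i)}{\alpha_i}.$$
By Lemma 4.1(c), $e^D\le1+\eta\le2$. We show that truthful reporting earns nearly $e^D$ in this era, and that no sequence of reports earns much more. Averages over $P$ range over the phases of $Q$.

*Truthful reports.* By the choice of $A_t$, every batch satisfies
$$\sum_j\alpha_jL(u_{jB},\beta_{jB})-C_B=G_B(N,\beta_B)\ge W_B(N).$$
By (3), every phase then satisfies
$$\alpha_i\ln(u_{iP}+\eta)+R_{iP}\ge\overline W_P(N)-2\eta\alpha.$$
The quantity $W_P(N-i)-R_{iP}$ is nonnegative by Lemma 4.1(a), and is at least $\overline W_P(N-i)-R_{iP}$ by Lemma 4.1(b). So it is at least $\alpha_iy_{iP}$. Therefore
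$$\alpha_i\big[\ln(u_{iP}+\eta)-y_{iP}\big]\ge\overline W_P(N)-W_P(N-i)-2\eta\alpha.$$
By Lemma 4.1(b) and the definition of drift, the right side averages to at least $\alpha_iD-\alpha(\Delta_Q+2\eta)$. Using (5) and $e^{-x}\ge1-x$, we obtain
$$\hat u_{iQ}\ge e^D-2\rho(\Delta_Q+2\eta)-\eta.\tag{7}$$

*Arbitrary reports.* Now consider the run produced by any sequence of reports of $i$. Let $w_P$ be her true average value for the tentative allocations in phase $P$. Let $\beta^*$ minimize $G_Q(N,\cdot)$, and put $b=\beta^*_i\le2$.

Lemma 4.1(a) and the definition of the charge give, respectively,
$$\alpha_iL(w_P,b)+R_{iP}\le G_P(N,\beta^*),\qquad \alpha_iy_{iP}\ge\overline W_P(N-i)-R_{iP}-2\eta\alpha.$$
Eliminating $R_{iP}$ yields $L(w_P,b)\le y_{iP}+D+\xi_P$, where
$$\alpha_i\xi_P=|G_P(N,\beta^*)-W_Q(N)|+|\overline W_P(N-i)-W_Q(N-i)|+2\eta\alpha.$$

The differences $G_P(N,\beta^*)-W_Q(N)$ average to zero. Their average absolute value is thus twice their average negative part. Since $G_P(N,\beta^*)\ge\overline W_P(N)$, this is at most $2\operatorname{avg}_{B\subseteq Q}|W_B(N)-W_Q(N)|$. The second term is handled by the triangle inequality, and we get
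$$\operatorname{avg}_P\xi_P\le2\rho(\Delta_Q+\eta).$$

Write $z=z_{iP}$ and $y=y_{iP}$. Expanding $L$ and multiplying by $be^{-z}$ gives
$$e^{-z}(w_P+\eta)\le be^{-z}(1+D+z-\ln b)+be^{-z}(y-z)+b\,\xi_P.$$
The first term on the right is at most $e^D$, because $1+x\le e^x$. The second averages to at most $4\eta$ by Lemma 5.3. Hence
$$\hat u_{iQ}\le e^D+4\eta+4\rho(\Delta_Q+\eta).\tag{8}$$

The right sides of (8) and (7) differ by at most $\rho(6\Delta_Q+13\eta)$. Since (8) holds for every sequence of reports, it holds on every run of an adaptive strategy. Average over eras and take expectations. ∎

**Lemma 5.6.** *With the random scale, $\mathbb E[\Delta]\le2\eta$ for every fixed sequence.*

*Proof.* Fix $S\in\{N,N-i\}$ and draw a round $\tau$ uniformly from $[T_0]$. For $M\le s\le2M$, divide $[T_0]$ into intervals of length $K^{6s}$, and let $J_s$ be the one containing $\tau$. When scale $s$ is drawn, $J_s$ is the batch of $\tau$ and $J_{s+1}$ is its era.

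Put $Y_s=\alpha_S\ln(1+\eta)-W_{J_s}(S)$. By Lemma 4.1, we have $0\le Y_s\le\alpha\ln(K+1)$ and $\mathbb E[Y_s\mid J_{s+1}]\ge Y_{s+1}$. Thus
$$\mathbb E(Y_s-Y_{s+1})^2=\mathbb EY_s^2-\mathbb EY_{s+1}^2-2\,\mathbb E[Y_{s+1}(Y_s-Y_{s+1})]\le\mathbb EY_s^2-\mathbb EY_{s+1}^2.$$
The right sides sum to at most $\alpha^2\ln^2(K+1)$. For uniform $s$, the Cauchy–Schwarz inequality gives
$$\mathbb E|Y_s-Y_{s+1}|\le\frac{\alpha\ln(K+1)}{\sqrt M}\le\alpha\eta.$$
Sum over the two sets $S$. ∎

*Proof of Theorem 3.1, parts 2 and 3.* Part 2 follows from Theorem 5.5 and Lemma 5.6.

For part 3, let the other agents be truthful and condition on the input. With probability at least $1-1/T$, Lemma 4.3 gives $\Delta\le12\eta$, and the gain is at most $85\rho\eta$. The remaining inputs contribute at most $1/T\le\rho\eta$. ∎

## 6 Lower Bounds

We first show that a constant loss is unavoidable, even under the weaker incentive guarantee of Theorem 3.1, part 3.

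**Theorem 6.1.** *For every $n$ there are equal shares and a finite family of distributions with the following property. Suppose that, under each distribution in the family, truthful reporting is an $o(1)$-Nash equilibrium of a given mechanism, and its outcome is in the $(\gamma,o(1))$-approximate core with probability $1-o(1)$. Then*
$$1+\gamma\ge\frac{13/12}{1+1/\sqrt n}.$$

The same bound holds for any equilibrium whose strategies do not depend on the distribution and use only an agent's own past observations. The principal can run such strategies on the agents' behalf.

*Proof.* There are goods $0,1,\dots,n$. Providing good $0$ to any nonempty set of agents costs $1/2$, and providing any other good costs $1/(2n)$. Costs add across goods. Each share is $1/(4n)$.

For each $r\in\{1/2,2\}^n$, the family contains the point distribution in which agent $i$ values good $0$ at $r_i/3$, good $i$ at $1/3$, and nothing else. Call $i$ *high* if $r_i=2$, and *low* otherwise. Bars denote averages over agents.

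Put $\Gamma=1+\gamma$. Consider the fractions of rounds in which good $0$ is provided, in which $i$ receives good $0$, and in which $i$ receives good $i$. Let $X$, $f_i$ and $g_i$ be these fractions multiplied by $2\Gamma$. Then $f_i\le X$, feasibility gives $X+\bar g\le\Gamma$, and
$$Z_i:=6\Gamma U_i=r_if_i+g_i.$$

*Consequences of the core.* Up to rounding, a coalition $S$ can attain $6w_i=r_iX'+g_i'$ for any $X',g_i'\in[0,2]$ with
$$X'+\frac1n\sum_{i\in S}g_i'\le\frac{|S|}{n}.$$
So there is $\zeta=o(1)$ such that, whenever the outcome is in the approximate core, no such choice has $r_iX'+g_i'\ge Z_i+\zeta$ for all $i\in S$.

Taking $S=\{i\}$, $X'=0$ and $g_i'=1$ shows that $Z_i\ge1-\zeta$. Hence $d_i:=Z_i+\zeta-r_i/2$ is nonnegative. Next take $S=\{i:d_i<1\}$, $X'=1/2$ and $g_i'=d_i$. This choice must be unaffordable, so
$$1-\bar d\le\frac1n\sum_{i\in S}(1-d_i)<\frac12.$$
That is, $\bar Z\ge(1+\bar r)/2-\zeta$. From now on, draw $r$ uniformly. Since $\mathbb E\bar r=5/4$,
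$$\mathbb E\bar Z\ge\frac98-o(1).\tag{9}$$

*Consequences of the incentives.* A high agent can report the low valuation in every round. Therefore
$$\mathbb E[Z_i\mid i\text{ high}]\ge\mathbb E\big[Z_i+\tfrac32f_i\mid i\text{ low}\big]-o(1).$$
Let $F=\mathbb E\big[\frac1n\sum_{i\text{ low}}f_i\big]$. Since $\mathbb E[Z_i\mid i\text{ low}]\ge1-o(1)$, we get
$$\mathbb E\bar Z\ge1+\tfrac32F-o(1).\tag{10}$$

*Consequences of the budget.* Let $q$ be the fraction of high agents. Then
$$\Gamma\ge X+\bar g\ge\bar Z+(1-2q)X-\frac1{2n}\sum_{i\text{ low}}f_i.$$
We have $X\le\Gamma$ and $\mathbb E|1-2q|\le1/\sqrt n$. Taking expectations and applying (10) and then (9),
$$\Gamma\Big(1+\frac1{\sqrt n}\Big)\ge\mathbb E\bar Z-\frac F2\ge\frac23\,\mathbb E\bar Z+\frac13-o(1)\ge\frac{13}{12}-o(1).$$
Let $T\to\infty$. ∎

The next result rules out exact truthfulness. It also shows that the rate in Theorem 3.1, part 2 cannot be made polynomial in $T$.

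**Theorem 6.2.** *Fix $\gamma\ge0$. Consider one agent with share $\alpha=1/(6(1+\gamma))$, one good of cost 1 per round, and $T$ a power of two. Suppose a mechanism is $\varepsilon$-truthful and, for every $\mathcal D$, its truthful outcome is in the $(\gamma,o(1))$-approximate core with probability $1-o(1)$. Then $\varepsilon=\Omega_\gamma(1/\log^2T)$.*

*Proof.* For reports $v\in[0,1]^T$, let $x_t(v)$ be the probability of allocating in round $t$. It depends only on $v_1,\dots,v_t$. Let $\Phi(v)=\operatorname{avg}_tv_tx_t(v)$. An agent with values $v'$ can report $v$, so
$$\Phi(v')\ge\Phi(v)+\operatorname{avg}_t\,(v_t'-v_t)\,x_t(v)-\varepsilon.\tag{11}$$

Fix a smooth $\varphi:\mathbb R/\mathbb Z\to[0,1]$ that equals 1 on an arc of length $2\alpha$ and has integral at most $3\alpha$. Let $\kappa=\max|\varphi''|$. Divide the rounds into blocks of length $2^k$, and give each block the constant value $\varphi(\theta)$ for an independent uniform $\theta$. Let $F_k$ be the resulting expectation of $\Phi$.

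For $k=0$ the input is i.i.d., and with high probability at least $\alpha T$ rounds have value 1. The core guarantee gives $F_0\ge\alpha/(1+\gamma)-o(1)=6\alpha^2-o(1)$. For $k=\log_2T$ the sequence is constant, and feasibility gives $F_k\le3\alpha^2$.

To compare $F_k$ with $F_{k+1}$, group the blocks into consecutive pairs. For each pair, independently draw a uniform $\theta$ and a uniform $\sigma\in[-1/2,1/2]$. For $s\in[0,1]$, let $v^s$ equal $\varphi(\theta+s\sigma)$ on the first block of the pair and $\varphi(\theta)$ on the second. Then $\mathbb E\Phi(v^1)=F_k$ and $\mathbb E\Phi(v^0)=F_{k+1}$.

Fix a positive integer $H$, and apply (11) with $v=v^s$ and $v'=v^{s-1/H}$. Only first blocks contribute. On the first block of a pair, $x_t(v^s)$ depends only on earlier pairs and on $\vartheta=\theta+s\sigma$. These are jointly independent of that pair's $\sigma$, which has mean zero. By Taylor's theorem,
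$$\mathbb E_\sigma[\varphi(\vartheta-\sigma/H)-\varphi(\vartheta)]\ge-\kappa/H^2.$$
Summing over $s=1/H,2/H,\dots,1$ gives $F_{k+1}\ge F_k-H\varepsilon-\kappa/H$. Summing over $k$ gives
$$(H\varepsilon+\kappa/H)\log_2T\ge3\alpha^2-o(1).$$
Take $H=\lceil\kappa\alpha^{-2}\log_2T\rceil$. ∎

## 7 General Setting

Now let each $v_{it}$ be any monotone function from sets of goods to $[0,1]$. Let each $c_t$ be any monotone function into $[0,\infty]$. Both are zero on the empty set. An infinite cost marks a forbidden allocation, so this covers the constraint of one good per round.

With that constraint, Definition 2.1 cannot be approximated within any factor below $n$, even with full information. To see this, take $n$ goods of cost 1 and shares $1/n$. With probability $1/(2n)$ a round is *valuable*, and each agent $i$ values only good $i$, at 1. Otherwise all values are zero. With high probability there are between $T/(4n)$ and $T/n$ valuable rounds. Each agent can then afford all of them alone, but some agent is served in at most a $1/n$ fraction of them.

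The difficulty is that Definition 2.1 gives a coalition its share of the budget but all of the capacity in each round. For constrained settings we therefore use the benchmark of [FMS18]. A coalition may choose any feasible outcome, and its utilities are scaled by its relative share $\alpha_S/\alpha$.

**Theorem 7.1.** *In the general setting, the feasibility and incentive guarantees of Theorem 3.1 still hold. On i.i.d. inputs and under any strategies, with probability at least $1-2/T$, the following hold for every truthful coalition $S$.*

1. *If costs are subadditive, then $S$ is not $(2e-1,O(\eta))$-blocking.*
2. *For arbitrary costs, every feasible sequence of allocations gives some $i\in S$ a utility $w_i$ with $(\alpha_S/\alpha)\,w_i\le2e\,U_i+O(\eta)$. If all costs lie in $\{0,\infty\}$, then $2e$ can be replaced by $e$.*

*Proof.* In Sections 4 and 5, additivity and submodularity were used only in Theorem 5.4. So feasibility, the incentive guarantees, Lemma 4.3 and (6) all carry over. Assume the events of Lemma 4.3 and (6).

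Take any sequence of allocations with utilities $w_i$ and average cost $C$. For each batch $B$,
$$\sum_{i\in S}\frac{\alpha_iw_i}{\beta_{iB}}\le C+h_{[T]}(S,\beta_B)\le C+h_B(S,\beta_B)+6\eta\alpha_S.\tag{12}$$

Let $u_i$ be the average of $u_{it}$ over $[T_0]$. By (2), (3) and concavity of the logarithm, $\operatorname{avg}_B\ln\beta_{iB}\le\ln(u_i+\eta)+3\eta$. Hence
$$\operatorname{avg}_B\frac1{\beta_{iB}}\ge\frac{e^{-3\eta}}{u_i+\eta}.$$
Since $z_i\le1$, a truthful agent has $u_i\le e\,\hat u_i$. By (6), $u_i+\eta\le e(U_i+3\eta)$. Put $\bar h=\operatorname{avg}_Bh_B(S,\beta_B)$. Averaging (12) gives
$$\sum_{i\in S}\frac{\alpha_iw_i}{U_i+3\eta}\le e^{1+3\eta}\big(C+\bar h+6\eta\alpha_S\big).\tag{13}$$

For part 1, compare $A_t$ with $A_t\cup A$, for any $A\subseteq S\times[m]$. Optimality of $A_t$, monotonicity of the valuations and subadditivity of the cost give
$$\sum_{i\in S}\frac{\alpha_i}{\beta_i}\big(v_{it}(A)-u_{it}\big)\le c_t(A).$$
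So $h_t(S,\beta)\le\sum_{i\in S}\alpha_iu_{it}/\beta_i$, and (2) gives $\bar h\le\alpha_S$. If $C\le\alpha_S$, then (13) shows that some $i\in S$ has $w_i\le2e\,U_i+O(\eta)$.

For part 2, we have $h_t(S,\beta)\le h_t(N,\beta)\le\sum_j\alpha_ju_{jt}/\beta_j$, where $h_t(N,\beta)$ is computed from the reports. So $\bar h\le\alpha$. Apply (13) with $C\le\alpha$, or with $C=0$ when all costs lie in $\{0,\infty\}$. ∎

In this generality, an efficient implementation needs an oracle for the maximization in Step 1.

## 8 Conclusion

Repeated allocation of excludable public goods does not need the logarithmic loss of monetary cost sharing. It also does not need agents who know the value distribution. Pacing by the principal, together with random exclusion, gives a constant approximation to the core under truthful reporting.

Two quantitative gaps remain. The best factor for truthful mechanisms lies between $13/12$ and $e$. For fixed shares, the smallest possible gain from misreporting on arbitrary sequences lies between $\Omega(1/\log^2T)$ and $\tilde O(1/\sqrt{\log T})$. We have also made no attempt to optimize the exponent $1/10$ for i.i.d. inputs, which would matter in practice.

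## A Deferred Proofs

*Proof of Lemma 4.3.* The quantity $h_t(S,\beta)$ lies in $[0,K\alpha_S]$. As a function of the vector $(1/\beta_j)_j$, it is $\alpha_S$-Lipschitz in the maximum norm. Each $1/\beta_j$ ranges over an interval of length less than $K$. So some grid of $K^{2n}$ points comes within $\eta$ of every such vector.

Fix a grid point, a set $S$ and an interval $J$ of length at least $\ell$. By Hoeffding's inequality and (1),
$$\Pr\big[\,|h_J(S,\beta)-\mathbb Eh_1(S,\beta)|>\eta\alpha_S\,\big]\le2e^{-2\ell/K^4}\le2T^{-6n}.$$
There are at most $2^nK^{2n}T^2\le T^{n+2}$ such choices. With probability at least $1-1/T$, none of these events occurs. The Lipschitz bound then puts $h_J(S,\beta)$ within $3\eta\alpha_S$ of its mean for every $\beta$, and the lemma follows. ∎

*Proof of Lemma 5.1.* Fix an agent and a phase. Put $s_B=u_{iB}+\eta\in I$ and $x_B=\ln\beta_{iB}$. The update is
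$$x\mapsto x+\eta^2(s_Be^{-x}-1).$$
On $[\ln\eta,\ln(1+\eta)]$, this map has derivative at least $1-\eta^2(K+1)>0$. It moves both endpoints weakly inward. So it maps the interval into itself, and the multipliers stay in $I$.

Let $x_{\rm start}=\ln(1+\eta)$, and let $x_{\rm end}$ be the value after the last update of the phase. The $K^4$ updates telescope:
$$\operatorname{avg}_B\big(s_Be^{-x_B}-1\big)=\frac{x_{\rm end}-x_{\rm start}}{K^2}\in\Big[-\frac{\ln(K+1)}{K^2},\,0\Big].$$
This proves (2).

For (3), the function $f_B(x)=L(u_{iB},e^x)=s_Be^{-x}+x-1$ is convex. Its derivative at $x_B$ is $d_B=1-s_Be^{-x_B}$, so the update is a gradient step of size $\eta^2$. Let $x^*=\ln(u_{iP}+\eta)$, and let $x_B'$ be the value after the step. Then
$$f_B(x_B)-f_B(x^*)\le d_B(x_B-x^*)=\frac{(x_B-x^*)^2-(x_B'-x^*)^2}{2\eta^2}+\frac{\eta^2d_B^2}{2}.$$
We have $(x_{\rm start}-x^*)^2\le\ln^2(K+1)\le K$. Also $d_B^2\le1+(K+1)s_Be^{-x_B}$, so $\operatorname{avg}_Bd_B^2\le K+2\le2K$ by (2). Averaging over the phase,
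$$\operatorname{avg}_B\big[f_B(x_B)-f_B(x^*)\big]\le\frac{K}{2K^2}+\eta^2K\le2\eta.$$
Finally, $\operatorname{avg}_Bf_B(x^*)=\ln(u_{iP}+\eta)$. ∎

*Proof of Lemma 5.3.* Number the phases of the era $1,\dots,K^2$. Then $z_1=0$ and $z_{k+1}-z_k=\eta(y_k-z_k)$. Summing gives $\eta\sum_k(y_k-z_k)=z_{K^2+1}\ge0$, which is the first claim.

By Lemma 5.2, all $y_k$ and $z_k$ lie in $[0,1]$, so $|z_{k+1}-z_k|\le\eta$. Taylor's theorem gives
$$\eta\,e^{-z_k}(y_k-z_k)\le e^{-z_k}-e^{-z_{k+1}}+\eta^2/2.$$
The right sides sum to at most $3/2$. Dividing by $\eta K^2=K$ gives the second claim. ∎

## B Running Time

Assume value oracles for the costs and unit-cost real arithmetic. Step 1 minimizes a submodular function on $nm$ elements, which takes polynomial time [GLS88].

In the variables $1/\beta_j$, the function $G_B(N-i,\cdot)$ is convex and Lipschitz on a box. Its values and subgradients are obtained from $\ell$ submodular minimizations. The ellipsoid method [GLS88] therefore finds, in polynomial time, a number in the interval $[W_B(N-i)-\eta\alpha,\;W_B(N-i)]$.

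Use these numbers in Step 3. Every upper bound on the charges in our proofs remains valid. Apart from nonnegativity, the only lower bound on the charges appears in the second half of Theorem 5.5, and it weakens by $\eta\alpha$. This adds at most $\rho\eta$ to $\xi_P$, and hence at most $2\rho\eta$ to the incentive bounds in Theorem 3.1.
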